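\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\defstyle}[1]{\textbf{#1}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\X}{\mathbb X}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{On the Exploration Representation of Continuous-Time Decision Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Khezeli's theorem that a $\mu$-continuous continuous-time decision tree (CTDT) with Poisson input is an exploration process and reveals the points one by one. A single application of Fubini's theorem excludes ties for all finite subconfigurations at once, and the rest of the proof is deterministic. Atoms of $\mu$ are included. The original statement needs two corrections: one concerns a null set added at discovery times, and the other concerns measures with both atoms and a diffuse part. We prove the corrected statement for every $\mu$ and show by examples that both corrections are necessary. The same tools give a short proof, for every $\mu$, that a locally bounded stopping set with at most one occupied location is attainable by exploration.
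\end{abstract}

\section{Introduction}

A stopping set is a region that depends on a point configuration, but only through the points lying in that region. Such sets are classical in stochastic geometry; see, e.g., \cite{Zu99}. Last, Peccati and Yogeshwaran~\cite{LaPeYo23} develop their theory on Borel spaces. To prove an OSSS inequality for the Poisson point process (PPP), they consider increasing families $(Z_t)_{t\geq 0}$ of stopping sets, called continuous-time decision trees (CTDTs).

Khezeli~\cite{Kh26} compares this notion with a concrete one. An \defstyle{exploration process} enlarges a region by a deterministic rule until it meets a new point, and then switches to a rule chosen according to the points found so far. The main theorem \cite[Theorem~1.1]{Kh26} states that, for a PPP $\Phi$ with intensity measure $\mu$, every $\mu$-continuous CTDT is almost surely equal to an exploration process and reveals the multi-points of $\Phi$ one by one. Here, a \defstyle{multi-point} is an occupied location, and it is \defstyle{revealed} at time $t$ if it lies in $Z_t(\Phi)\setminus Z_{t-}(\Phi)$.

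Our aim is to prove this theorem in a simpler way. Read literally, it fails in two respects, so we first explain what can be true.

First, at a discovery time, \cite[Definition~3.2]{Kh26} keeps the whole set proposed by the old rule at that instant, whereas the last display in the proof of \cite[Theorem~1.1]{Kh26} does not. We follow that proof, and call the other convention the \emph{closed version}. For the closed version, equality holds in general only up to a null set (Example~\ref{ex:closed}).

Second, if $\mu$ has both atoms and a diffuse part, a CTDT may react to a discovery by examining an atom at the same instant. Both conclusions can then fail (Example~\ref{ex:mixed}). We show that this is the only obstruction, and that the representation is restored if the exploration takes a \emph{second look} at each discovery time. See Definition~\ref{def:exploration} for these terms.

\begin{theorem}[Exploration Representation]
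\label{thm:ctdt}
Let $\Phi$ be a PPP with a locally finite intensity measure $\mu$, and let $(Z_t)_{t\geq0}$ be a $\mu$-continuous CTDT. Let $M$ be the event that two multi-points, exactly one of which is an atom of $\mu$, are revealed at the same time. There is an exploration rule for which the following hold almost surely.
\begin{enumerate}[label=(\roman*)]
\item If $\mu$ is diffuse or purely atomic, then the multi-points of $\Phi$ are revealed one by one, and the exploration process satisfies
\begin{equation}
\label{eq:main}
\forall t\geq 0:\ \tilde Z_t(\Phi)=Z_t(\Phi).
\end{equation}
For arbitrary $\mu$, both conclusions hold outside $M$.
\item For arbitrary $\mu$, whether or not $M$ occurs, at most two multi-points are revealed at a time, and the exploration process with a second look satisfies~\eqref{eq:main}.
\item In both parts, for every $t$, the closed version $\tilde Z_t^+(\Phi)$ exceeds $Z_t(\Phi)$ by a $\mu$-null set that contains no point of $\Phi$.
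\end{enumerate}
\end{theorem}

On $M$, the one-by-one property is false by definition, so the exception in part~(i) cannot be made smaller.

The only earlier proof known to us is that of~\cite{Kh26}, and we use the same exploration rule. The simplification is in the probabilistic part, \cite[Lemma~3.6]{Kh26}. That lemma works at the successive random discovery times. At each of them, it applies a bivariate and then a univariate Mecke formula, and in both computations it has to follow the effect of inserted points on the random time and the random sets. The extension to atoms is stated there without proof \cite[Remark~3.7]{Kh26}. We instead run the CTDT on \emph{every} finite subconfiguration $B$ of $\Phi$. There are only countably many, and a point outside $B$ has no influence on the family $(Z_t(B))_t$. So, ties are excluded by Fubini's theorem (Lemma~\ref{lem:ties}) before any discovery time is defined. What remains is an argument about one fixed configuration.

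The same tools shorten the proof of the next result of~\cite{Kh26}. This is not needed for Theorem~\ref{thm:ctdt}.

\begin{theorem}[Attainability]
\label{thm:attain}
Let $\Phi$ be a PPP with a locally finite intensity measure $\mu$. Let $Z$ be an $\mathcal X_0$-valued stopping set such that $Z(\Phi)$ contains at most one multi-point of $\Phi$ a.s. Then, there is a $\mu$-continuous exploration process such that, almost surely, $\tilde Z_\tau(\Phi)\Delta Z(\Phi)$ is $\mu$-null and contains no point of $\Phi$. Here, $\tau$ is the minimum of the first discovery time and a constant, and the process equals its closed version.
\end{theorem}

This is \cite[Theorem~1.2]{Kh26} when $\mu$ is diffuse or the space is countable. The case of general $\mu$ is raised as a question in \cite[Section~5]{Kh26}. We do not discuss the results of~\cite{Kh26} on sequences of stopping sets and on the spatial Markov property; for the latter, see also~\cite{LaMo26}.

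Section~\ref{sec:stopping} contains the setting and two elementary facts. Section~\ref{sec:ctdt} proves Theorem~\ref{thm:ctdt} and gives the two examples. Section~\ref{sec:attain} proves Theorem~\ref{thm:attain}, and Section~\ref{sec:problems} lists two questions.

\section{On Stopping Sets and Poisson Point Processes}
\label{sec:stopping}

Let $(\X,\mathcal X)$ be a Borel space and fix measurable sets $W_n\uparrow\X$. The class $\mathcal X_0$ consists of the measurable sets contained in some $W_n$, and a measure is \defstyle{locally finite} if it is finite on $\mathcal X_0$. Let $\bN$ be the space of locally finite counting measures with its usual sigma-field, and let $\emptyset$ also denote the zero measure. We write $x\in\varphi$, and call $x$ a multi-point of $\varphi$, if $\varphi(\{x\})>0$. We write $\varphi\subseteq C$ if $\varphi(\X\setminus C)=0$.

Throughout, $\mu$ is locally finite, $A$ is its countable set of atoms, $\hat\mu:=\mu|_{\X\setminus A}$, and $\Phi=\sum_j\delta_{X_j}$ is a PPP with intensity measure $\mu$. An \defstyle{$n$-tuple of $\Phi$} is a tuple $(X_{j_1},\ldots,X_{j_n})$ with distinct indices. The expected number of $n$-tuples of $\Phi$ in a measurable set $N\subseteq\X^n$ is $\mu^{\otimes n}(N)$ \cite[Corollary~4.10]{LaPe17}. In particular,
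\begin{equation}
\label{eq:null}
\text{if $\mu^{\otimes n}(N)=0$, then a.s. no $n$-tuple of $\Phi$ lies in $N$.}
\end{equation}
This is the only property of $\Phi$ used for Theorem~\ref{thm:ctdt}. It implies, for instance, that the multi-points outside $A$ have multiplicity one a.s.

\begin{definition}[Stopping Sets~\cite{LaPeYo23}]
A map $Z:\bN\to\mathcal X$ is a \defstyle{stopping set} if $\{(x,\varphi):x\in Z(\varphi)\}$ is measurable, and $Z(\psi)=Z(\varphi)$ whenever $\psi$ agrees with $\varphi$ on $Z(\varphi)$.
\end{definition}

The next lemma says that the mass at $x$ has no effect on whether $x$ is examined. Forms of this observation appear in \cite[Section~2]{LaPeYo23}, \cite[Section~2]{LaMo26} and the proof of \cite[Lemma~3.6]{Kh26}.

\begin{lemma}
\label{lem:self}
Let $Z$ be a stopping set and $x\in Z(\varphi)$. If $\psi$ agrees with $\varphi$ on $Z(\varphi)\setminus\{x\}$, then $x\in Z(\psi)$.
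\end{lemma}
\begin{proof}
Let $\chi$ be equal to $\varphi$ at $x$ and to $\psi$ elsewhere. Then $Z(\chi)=Z(\varphi)\ni x$. If $x\notin Z(\psi)$, then $\chi$ agrees with $\psi$ on $Z(\psi)$, so $Z(\chi)=Z(\psi)\not\ni x$, a contradiction.
\end{proof}

\section{On Decision Trees and Explorations}
\label{sec:ctdt}

In this section, we recall the two notions, prove Theorem~\ref{thm:ctdt}, and then show that its qualifications are needed.

\subsection{The Definitions}

\begin{definition}[CTDT~\cite{LaPeYo23,Kh26}]
A \defstyle{CTDT} is an increasing family $(Z_t)_{t\geq0}$ of $\mathcal X_0$-valued stopping sets with $Z_t=\bigcap_{u>t}Z_u$. Put $Z_{t-}:=\bigcup_{u<t}Z_u$, so that $Z_{0-}=\emptyset$. We call
\[
D_t(\varphi):=Z_t(\varphi)\setminus Z_{t-}(\varphi),\qquad t\geq 0,
\]
the \defstyle{shells} of $\varphi$. The CTDT is \defstyle{$\mu$-continuous} if every shell of every $\varphi\in\bN$ is $\hat\mu$-null and contains at most one atom of $\mu$.
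\end{definition}

As in~\cite{LaPeYo23}, let $T(x,\varphi):=\inf\{t:x\in Z_t(\varphi)\}\in[0,\infty]$. By right-continuity, $Z_t(\varphi)=\{T(\cdot,\varphi)\leq t\}$. So, $T$ is measurable and $D_t(\varphi)=\{T(\cdot,\varphi)=t\}$.

\begin{definition}[Exploration~\cite{Kh26}]
\label{def:exploration}
An \defstyle{exploration rule} consists of a measurable set $C_0$ and, for each finite $B\in\bN$, an increasing right-continuous family $(U_r(B))_{r\geq0}$ in $\mathcal X_0$ with $B\subseteq U_0(B)$, such that each set $\{(x,B):x\in U_r(B)\}$ is measurable. Given $\varphi\in\bN$, start from $\tau_0:=0$ and $B_0:=\varphi|_{C_0}$, and iterate
\begin{gather*}
t_i:=\sup\{r:\varphi|_{U_r(B_i)}=\varphi|_{U_0(B_i)}\},\\
\tau_{i+1}:=\tau_i+t_i,\qquad B_{i+1}:=\varphi|_{U_{t_i}(B_i)},
\end{gather*}
stopping if $t_i=\infty$. The \defstyle{exploration process} is
\begin{equation}
\label{eq:explored}
\tilde Z_t(\varphi):=C_0\cup\bigcup\{U_r(B_i):\ i\geq0,\ 0\leq r<t_i,\ \tau_i+r\leq t\}.
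\end{equation}
Its \defstyle{closed version} $\tilde Z_t^+$ is obtained by allowing $r=t_i$ in this union. We also introduce the exploration \defstyle{with a second look}, in which $B_{i+1}$ is replaced by $\varphi|_{U_0(B_{i+1})}$ before the next iteration starts.
\end{definition}

\subsection{The Proof}

Fix a $\mu$-continuous CTDT $(Z_t)_t$.

\begin{lemma}[No Ties]
\label{lem:ties}
Almost surely, the following holds for all finite $B\leq\Phi$ and all $t\geq0$. If $D_t(B)$ contains some $y\in\Phi$ with $y\notin B$ and $y\notin A$, then it contains no atom of $\mu$ and no other multi-point of $\Phi$.
\end{lemma}
\begin{proof}
Fix $0\leq m\leq n$. For $z\in\X^n$, put $B_z:=\delta_{z_1}+\cdots+\delta_{z_m}$ and
\[
N_z:=\bigcup_{x\in A\cup\{z_1,\ldots,z_n\}}\{y\notin A:\ T(y,B_z)=T(x,B_z)<\infty\}.
\]
This set avoids $A$ and is covered by countably many shells, so $\mu(N_z)=0$. By Fubini's theorem, the measurable set $\{(z,y):y\in N_z\}$ is $\mu^{\otimes(n+1)}$-null. By~\eqref{eq:null}, almost surely, it contains no tuple of $\Phi$ for any $m$ and $n$. But a violation of the claim gives such a tuple: list the points of $B$ with multiplicity, then the other multi-point in the shell (if there is one and it is not yet listed), and then $y$.
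\end{proof}

Since $\hat\mu(Z_0(\emptyset))=0$, one also has $\Phi(Z_0(\emptyset)\setminus A)=0$ a.s. For the rest of this subsection, fix a sample of $\Phi$ with this property and that of Lemma~\ref{lem:ties}.

\begin{lemma}[What Is Revealed at One Time]
\label{lem:one}
Let $t\geq0$ and put
\[
\Psi:=\Phi|_{Z_{t-}(\Phi)},\qquad \Psi':=\Phi|_{Z_t(\Psi)},\qquad \Psi'':=\Phi|_{Z_t(\Psi')}.
\]
Then $\Psi\leq\Psi'\leq\Psi''=\Phi|_{Z_t(\Phi)}$, and each of the two steps adds at most one multi-point. If $\Psi''\neq\Psi'$, then the first step adds a multi-point outside $A$ and the second adds one in $A$; in particular, $M$ occurs.
\end{lemma}
\begin{proof}
For every finite $B$ with $\Psi\leq B\leq\Phi$, the stopping property gives
\begin{equation}
\label{eq:past}
\forall u<t:\ Z_u(B)=Z_u(\Phi),\quad\text{and hence,}\quad \Phi|_{Z_t(B)}=\Psi+\Phi|_{D_t(B)}.
\end{equation}
This applies in turn to $\Psi$, $\Psi'$ and $\Psi''$. Note also that $\Phi|_{Z_t(B)}=B$ implies $Z_t(\Phi)=Z_t(B)$. In particular, we are done if $\Psi'=\Psi$.

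Otherwise, $D_t(\Psi)$ contains some $x\in\Phi$. This shell contains no point of $\Psi$, so two multi-points in it would both be atoms by Lemma~\ref{lem:ties}. Thus, $x$ is unique. By Lemma~\ref{lem:self}, $x\in D_t(B)$ for every $B$ as above. Hence, $\Psi'\leq\Psi''$, and we are done if $\Psi''=\Psi'$.

Otherwise, $D_t(\Psi')$ contains some $y\in\Phi$ besides $x$. By Lemma~\ref{lem:ties}, $y$ is an atom. Since a shell has at most one atom, $y$ is unique and $x\notin A$. By Lemma~\ref{lem:self}, $D_t(\Psi'')$ contains $y$ as well as $x$. A third multi-point in it would be a second atom, again by Lemma~\ref{lem:ties}. So, $\Phi|_{Z_t(\Psi'')}=\Psi''$ and we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ctdt}]
If $\mu$ is diffuse or purely atomic, then $M$ has probability zero. Lemma~\ref{lem:one} gives the claims on the number of multi-points revealed at a time.

We take the rule of~\cite{Kh26}. Let $C_0:=A\cap Z_0(\emptyset)$, which has at most one element. For finite $B$, let
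\[
s(B):=\inf\{t:B\subseteq Z_t(B)\},\qquad U_r(B):=Z_{s(B)+r}(B).
\]
If $s(B)=\infty$, let $U_r(B)$ be the support of $B$ instead. This is an exploration rule, since $s(B)\leq t$ is equivalent to the measurable condition $B\subseteq Z_t(B)$, and $U_r(B)=\{T(\cdot,B)\leq s(B)+r\}$ when $s(B)<\infty$.

The configuration $\Phi|_{Z_t(\Phi)}$ is finite, increasing and right-continuous in $t$. So, it takes distinct values $B_i$ on intervals $[\tau_i,\tau_{i+1})$, where $0=\tau_0<\tau_1<\cdots$ tends to or ends with $\infty$. By the stopping property, $Z_t(B_i)=Z_t(\Phi)$ for all $t<\tau_{i+1}$. Hence, $s(B_i)=\tau_i$ and
\begin{equation}
\label{eq:between}
U_r(B_i)=Z_{\tau_i+r}(\Phi)\qquad\text{for }0\leq r<t_i:=\tau_{i+1}-\tau_i.
\end{equation}
Also, $C_0\subseteq Z_0(\Phi)$ by Lemma~\ref{lem:self}. So, \eqref{eq:main} follows from~\eqref{eq:explored} once we check that the exploration produces exactly these $B_i$ and $t_i$.

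In Lemma~\ref{lem:one} with $t=0$, one has $\Psi'=\Phi|_{C_0}\subseteq A$. Thus, $B_0=\Psi''=\Psi'=\Phi|_{C_0}$, as required. With $t=\tau_{i+1}<\infty$, one has
\[
\Psi=B_i,\qquad \Psi'=\Phi|_{U_{t_i}(B_i)},\qquad \Psi''=B_{i+1}.
\]
Here, $\Psi'\neq\Psi$ because $\Psi''\neq\Psi$. Together with~\eqref{eq:between}, this shows that the iteration started from $B_i$ lasts exactly $t_i$ and returns $\Psi'$. Outside $M$, this is $B_{i+1}$, which proves~(i). In all cases, $\Psi'\subseteq Z_t(\Psi')$ because $\Psi'\leq\Psi''$, while $\Psi'\not\subseteq Z_{t-}(\Psi')$ by~\eqref{eq:past}. So, $s(\Psi')=t$ and the second look returns $\Psi''=B_{i+1}$. This proves~(ii).

For~(iii), the closed version adds only the sets $Z_t(\Psi)\setminus Z_t(\Phi)$, for $t=\tau_{i+1}$ and $\Psi$ as above. Such a set has no point of $\Phi$, because $\Psi'\leq\Psi''$. By~\eqref{eq:past}, it lies in $D_t(\Psi)\setminus\{x\}$, where $x$ is the multi-point of $\Psi'-\Psi$. The latter set has no atom, by $\mu$-continuity if $x\in A$ and by Lemma~\ref{lem:ties} if $x\notin A$. Hence, it is $\mu$-null.
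\end{proof}

\subsection{Two Examples}

In both examples, $\mu$ is finite and $W_n=\X$. So, $\Phi=\emptyset$ with positive probability, and any almost sure representation must be correct for the empty input.

\begin{example}[The Closed Version Can Be Too Large]
\label{ex:closed}
Let $\mu$ be the Lebesgue measure on $[0,1]^2$. Let $Z_t(\varphi)$ be the set of $(z_1,z_2)$ with $z_1\leq t$ that are not strictly preceded by a point of $\varphi$ in the lexicographic order. This is a CTDT, and it is $\mu$-continuous since its shells lie in vertical lines.

Assume some rule satisfies $\forall t:\tilde Z_t^+(\Phi)=Z_t(\Phi)$ a.s. The empty input gives $C_0\cup U_t(\emptyset)=[0,t]\times[0,1]$ for $t\leq1$. On the event $\Phi\neq\emptyset$, let $(m_1,m_2)$ be the first point of $\Phi$. Almost surely, $m_1>0$ and $m_2<1$, so $B_0=\emptyset$ and $t_0=m_1$. Then $(m_1,1)$ belongs to $\tilde Z^+_{m_1}(\Phi)$ but not to $Z_{m_1}(\Phi)$, a contradiction.
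\end{example}

\begin{example}[A Discovery That Triggers an Atom]
\label{ex:mixed}
Let $\X:=[0,1]\cup\{a,b\}$ and let $\mu$ be the Lebesgue measure plus $\delta_a+\delta_b$. Let $m=m(\varphi)$ be the first point of $\varphi$ in $[0,1]$, or $\infty$ if there is none. Let $Z_t(\varphi)$ consist of the interval $[0,\min\{t,m,1\}]$, the point $a$ if $t\geq m$, and the point $b$ if $t\geq m+1$ and $a\in\varphi$. This is a $\mu$-continuous CTDT. With positive probability, $m<\infty$ and $a\in\Phi$, and then two multi-points are revealed at time $m$.

Assume that an exploration without a second look, closed or not, represents $(Z_t)_t$ a.s. It is then correct for the empty input, so $C_0\cup U_t(\emptyset)=[0,\min\{t,1\}]$. For almost every $m\in(0,1)$, it is also correct for both inputs $\delta_m$ and $\delta_m+\delta_a$, and both give $\tau_1=m$ and $B_1=\delta_m$. For the first input, $t_1=\infty$. So, correctness forces $a\in U_0(\delta_m)$ and $b\notin U_r(\delta_m)$ for all $r$. But then $t_1=\infty$ for the second input too, and $b$ is never explored. This contradicts $b\in Z_{m+1}(\delta_m+\delta_a)$.
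\end{example}

\section{Stopping Sets with at Most One Multi-Point}
\label{sec:attain}

We now prove Theorem~\ref{thm:attain}. As in~\cite{Kh26}, two-point inputs define an almost-everywhere order, three-point inputs give its transitivity, and each point is scored by the measure of its predecessors. We then explore the sublevel sets of the score directly. This avoids the auxiliary i.i.d.\ sequence and the moment computation of~\cite{Kh26}. Almost-everywhere orders are also studied in the theory of tournament limits \cite[Section~5]{Th16}, but we use no result from there.

\begin{proof}[Proof of Theorem~\ref{thm:attain}]
Put $S:=Z(\emptyset)$, $P_x:=Z(\delta_x)$, and
\[
f(x):=\mu(P_x\cap S),\qquad V_t:=\{x\in S:f(x)\leq t\}.
\]
The function $f$ is measurable and at most $\mu(S)<\infty$. By Lemma~\ref{lem:self}, $x\in Z(k\delta_x)$ for all $x\in S$ and $k\geq1$. Below, ``a.e.'' refers to the powers of $\mu$.

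\begin{claim}
\label{claim:one}
For a.e.\ $(x_1,\ldots,x_k)\in S\times\X^{k-1}$, the set $Z(\sum_i\delta_{x_i})$ contains exactly one element of $\{x_1,\ldots,x_k\}$.
\end{claim}
\begin{proof}
If it contained none, it would equal $S\ni x_1$, which is absurd. For the upper bound, let $\mu(W_n)>0$. Given $\Phi(W_n)=k$, the configuration $\Phi|_{W_n}$ consists of $k$ i.i.d.\ points with law proportional to $\mu|_{W_n}$. Also, $Z(\Phi)=Z(\Phi|_{W_n})$ whenever the latter set lies in $W_n$. So, the exceptional tuples in $W_n^k$ whose stopping set lies in $W_n$ form a null set. Take the union over $n$.
\end{proof}

Let $x\neq y$. By Lemma~\ref{lem:self}, $Z(k\delta_x+\delta_y)$ contains $y$ if and only if $Z(k\delta_x)$ does, and contains $x$ if and only if $P_y$ does. So, Claim~\ref{claim:one} gives
\begin{equation}
\label{eq:pair}
y\in P_x\iff x\notin P_y,\qquad\text{for a.e.\ $(x,y)\in S\times\X$ with $x\neq y$.}
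\end{equation}
If $x\in S$ is an atom, the same holds for a.e.\ $y\neq x$ with $Z(k\delta_x)$ in place of $P_x$, and hence, $Z(k\delta_x)=P_x$ mod $\mu$. Since $P_y=S$ for $y\notin S$, \eqref{eq:pair} also shows that $P_x\subseteq S$ mod $\mu$ for a.e.\ $x\in S$.

\begin{claim}
\label{claim:nested}
For a.e.\ $(x,y)\in S^2$, if $y\in P_x$, then $P_y\subseteq P_x$ mod $\mu$.
\end{claim}
\begin{proof}
Consider the triples in $S^3$ with $y\in P_x$ and $z\in P_y\setminus P_x$. Their entries are distinct, and almost all of them satisfy $x\in P_z$ by~\eqref{eq:pair}. Then each of $P_x,P_y,P_z$ contains at least two of the three points. But if $Z(\delta_x+\delta_y+\delta_z)$ contains just one of them, say $w$, then it equals $P_w$. So, these triples form a null set by Claim~\ref{claim:one}, and Fubini's theorem applies.
\end{proof}

\begin{claim}
\label{claim:level}
Every level set $L:=\{x\in S:f(x)=c\}$ is $\hat\mu$-null and contains at most one atom.
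\end{claim}
\begin{proof}
Assume $\mu(L)>0$. For a.e.\ $(x,y)\in L^2$, the sets $P_x$ and $P_y$ have the same finite measure, and they are nested mod $\mu$ by~\eqref{eq:pair} and Claim~\ref{claim:nested}. So, there is a set $Q$ with $P_x=Q$ mod $\mu$ for a.e.\ $x\in L$. By~\eqref{eq:pair}, a.e.\ pair of distinct points of $L$ has exactly one member in $Q$. Thus, each of $L\cap Q$ and $L\setminus Q$ is $\hat\mu$-null and has at most one atom. Finally, an atom $x\in L$ lies in $P_x$, and hence, in $Q$.
\end{proof}

By Claim~\ref{claim:level}, $f(x)\neq f(y)$ for a.e.\ pair of distinct points of $S$. So, by~\eqref{eq:pair} and Claim~\ref{claim:nested}, $y\in P_x$ is equivalent to $f(y)\leq f(x)$ for a.e.\ $(x,y)\in S^2$. Therefore, $P_x=V_{f(x)}$ mod $\mu$ for a.e.\ $x\in S$. Recall that $Z(k\delta_x)=P_x$ mod $\mu$ at the atoms of $S$, and that the other multi-points are simple. Hence, \eqref{eq:null} gives the following almost surely: $f$ is injective on the multi-points of $\Phi$ in $S$, and for each such multi-point $x$,
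\begin{equation}
\label{eq:final}
Z(\Phi|_{\{x\}})\,\Delta\, V_{f(x)}\ \text{ is $\mu$-null and contains no point of $\Phi$.}
\end{equation}

Let $\tau(\varphi)$ be the minimum of $f$ on the multi-points of $\varphi$ in $S$, or $\mu(S)$ if there is none. If $\Phi(S)=0$, then $Z(\Phi)=S=V_{\tau(\Phi)}$. Otherwise, the minimizer $x$ is the only multi-point of $\Phi$ in $V_{f(x)}$, and so, by~\eqref{eq:final}, in $Z(\Phi|_{\{x\}})$. Thus, $Z(\Phi)=Z(\Phi|_{\{x\}})$. In both cases, $Z(\Phi)\Delta V_{\tau(\Phi)}$ is $\mu$-null and contains no point of $\Phi$.

Finally, let $C_0:=V_0$ and $U_r(\emptyset):=V_r$. For $B\neq\emptyset$, let $U_r(B)$ be the union of $V_{\tau(B)}$ and the support of $B$. Then $\tilde Z_t(\varphi)=\tilde Z_t^+(\varphi)=V_{\min\{t,\tau(\varphi)\}}$ for every $\varphi$, and this process is $\mu$-continuous by Claim~\ref{claim:level}.
\end{proof}

\section{Problems}
\label{sec:problems}

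The proof of Theorem~\ref{thm:ctdt} uses only~\eqref{eq:null}. So, it applies to every point process whose factorial moment measures are absolutely continuous with respect to the powers of $\mu$. For which of these processes does Theorem~\ref{thm:attain} hold? Also, does the attainability of increasing sequences \cite[Theorem~1.3]{Kh26} extend to every locally finite $\mu$?

\end{document}
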